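\documentclass[10pt,oneside,a4paper,reqno]{amsbook}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{chapter}
\numberwithin{section}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[chapter]
\newtheorem*{notation}{Notation}

\newcommand{\p}{\widetilde{p}}
\newcommand{\q}{\widetilde{q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Inflow and angular integrability at the singular points of the Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}
\maketitle
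\tableofcontents

\chapter*{Introduction}

We ask which part of the velocity must be large at a singular point of the three dimensional Navier-Stokes equation
\begin{equation*}
\partial_t u+(u\cdot\nabla)u+\nabla P=\Delta u,\qquad \nabla\cdot u=0.
\tag{NS}
\end{equation*}
The classical criteria \cite{Ser,CKN} exclude a singularity by bounding the whole of $u$ or of $\nabla u$. The same is true of the weighted criteria of Zhou \cite{Zhou} and Luc\`a \cite{Luca}, where the bound is centred at the point under examination. In \cite{Luca} it is expressed through the mixed norms
\begin{equation*}
\|f\|_{L^{p}_{|x|}L^{\p}_{\theta}}=
\Big(\int_0^{\infty}\|f(\rho\,\cdot)\|^p_{L^{\p}(\Sp)}\,\rho^{2}\,d\rho\Big)^{1/p},
\end{equation*}
with the purpose of lowering the angular exponent $\p$.

We show that only the fluid moving towards the point has to be controlled. There is an absolute constant $\ep>0$ such that a suitable weak solution is regular at the origin as soon as
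\begin{equation*}
x\cdot u(t,x)\ge-\ep
\tag{I}
\end{equation*}
nearby. The two tangential components, the outward velocity and the pressure are unrestricted. No symmetry and no Type I bound is assumed. To our knowledge, a one-sided bound on a single velocity component was known to give regularity only for axisymmetric flows \cite{Kub,Pan,Zhang}.

Moreover (I) is needed only on slightly more than half of the spheres $|x|=\rho$, counted with the measure $d\rho/\rho$. These radii may form any measurable set, and nothing is assumed on the other spheres (theorem \ref{thm:inflow}). Thus a singularity has to draw fluid in, at the critical speed $\rho^{-1}$, through essentially half of all small spheres.

The method also reaches $\p=1$: a point is regular if the spherical means of $|x||u|$ are small, or if the volume flux through the spheres is at most $\ep\rho/|\log\rho|$. It covers as well the norms of Serrin type
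\begin{equation*}
\||x|^{\alpha}u\|_{L^s_tL^p_{|x|}L^{\p}_{\theta}},\qquad
\frac2s+\frac3p=1-\alpha,\qquad
\Lambda(\alpha,p,\p)=\alpha+\frac2p-\frac2{\p}.
\end{equation*}
The local criterion of \cite{Luca} concerns the full velocity and requires at least $\Lambda\ge-1/2$. We prove it for $\Lambda\ge-1$ and for the radial component alone, again on slightly more than half of the spheres (theorem \ref{thm:serrin}).

The idea is as follows. Energy is carried across a sphere by the flux $(\frac12|u|^2+P)\,u\cdot x/|x|$. The outward velocity has a favourable sign in the kinetic part, but not in the pressure part, and this is the obstacle to a one-sided criterion. Incompressibility turns a bound on the inflow into a bound on the outflow, but only in $L^1_\theta$. Hence we must estimate the pressure in $L^\infty_\theta$. The corresponding estimate for $|u|^2$ is false, since $H^1(\Sp)\not\subset L^\infty(\Sp)$. For the pressure it is true, because of the div-curl cancellation (theorem \ref{thm:pressure}). The flux is then linear in the dissipation, and it can be absorbed however large the solution is.

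The inequalities are proved in Chapter \ref{ch:ineq}. Chapter \ref{ch:problem} recalls the regularity problem and the earlier criteria, and Chapter \ref{ch:results} contains the results.

\begin{notation}
We write $x=\rho\theta$ with $\theta\in\Sp$, and $v_\rho=v\cdot\theta$ for the radial component of a field $v$. We set $f_-=\max(-f,0)$, $B_r=\{|x|<r\}$ and $Q_r=(-r^2,0)\times B_r$. The mean of $f$ on the sphere of radius $|x|$ is $\overline f(x)$, and a prime denotes the conjugate exponent. By translation and scaling, all statements about $Q_1$ apply to any parabolic cylinder.
\end{notation}

\chapter{Weighted inequalities with angular integrability}\label{ch:ineq}

The weights of this chapter behave like $|x|^{-\beta}$ on a prescribed set of radii and do not vary elsewhere. Fix $1<\beta<2$. Given a measurable set $E\subset(0,1/8)$ at positive distance from $0$, let
\begin{equation}\label{eq:Phi}
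\Phi_E(r)=\exp\Big(\beta\int_{E\cap(r,\infty)}\frac{d\rho}{\rho}\Big),\qquad r\ge0 .
\end{equation}
We also write $\Phi_E$ for $\Phi_E(|x|)$. This function is Lipschitz and nonincreasing, it equals $1$ for $r\ge1/8$, and
\begin{equation}\label{eq:Phiprop}
\Phi_E'(r)=-\frac{\beta}{r}\mathbf 1_E(r)\Phi_E(r),\qquad
\Phi_E(r)\le\Phi_E(\rho)\max\{1,(\rho/r)^{\beta}\}.
\end{equation}
In particular $\Phi_E(r)\le r^{-\beta}$ for $r\le1$. For $a>0$ put $\mu_a(y)=\min\{|y|^a,|y|^{-2}\}$. Since $\beta<2$, summing two geometric series gives
\begin{equation}\label{eq:sum}
\sum_{k\ge4}\Phi_E(2^{-k})\,\mu_a(2^kx)\lesssim\Phi_E(|x|).
\end{equation}
Here and below, constants may depend on $\beta$ and on the exponents, but never on $E$.

For a vector field $v\in H^1(B_1)$ we define
\begin{equation*}
A_E=\int_{B_1}\Phi_E|v|^2\,dx,\qquad
D_E=\int_{B_1}\Phi_E|\nabla v|^2\,dx,
\end{equation*}
\begin{equation*}
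N_E=D_E+\int_{B_1}\Phi_E\frac{|v|^2}{|x|^2}\,dx,\qquad
M_E=\int_{|x|\in E}\Phi_E\frac{v_\rho^2}{|x|^2}\,dx .
\end{equation*}
They are finite by Hardy's inequality, and in polar coordinates
\begin{equation}\label{eq:polar}
\int_0^1\Phi_E(\rho)\|v(\rho\,\cdot)\|^2_{H^1(\Sp)}\,d\rho\le N_E .
\end{equation}

\section{Estimates for the pressure}

We extend $v$ by zero outside $B_1$ and let $P_v=\sum_{i,j}R_iR_j(v_iv_j)$, where the $R_j$ are the Riesz transforms. We shall use three known results. The first is the div-curl lemma of Coifman, Lions, Meyer and Semmes, who also observed its consequence for the second derivatives of the pressure.

\begin{theorem}[\cite{CLMS}]\label{thm:clms}
If $f,g\in L^2(\RR^3;\RR^3)$, $\nabla\times f=0$ and $\nabla\cdot g=0$, then $f\cdot g$ is in the Hardy space $\mathcal H^1(\RR^3)$, with norm at most $C\|f\|_{L^2}\|g\|_{L^2}$.
\end{theorem}

The second is a case of the Stein-Weiss inequality of D'Ancona and Luc\`a.

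\begin{theorem}[\cite{DL,Luca}]\label{thm:DL}
Let $2<q,\q<\infty$ and $\sigma=\frac32-\frac1q-\frac2{\q}$. Then
\[
\big\||x|^{2/\q-2/q}f\big\|_{L^q_{|x|}L^{\q}_\theta}\lesssim\||D|^\sigma f\|_{L^2(\RR^3)} .
\]
\end{theorem}

The third concerns singular integrals.

\begin{theorem}[\cite{Cor,CL}]\label{thm:CZ}
The Riesz transforms are bounded on $L^q_{|x|}L^{\q}_\theta$ for $1<q,\q<\infty$.
\end{theorem}

The space we need most is $L^1_{|x|}L^\infty_\theta$, where theorem \ref{thm:CZ} is not available. There we have the following substitute.

\begin{theorem}\label{thm:pressure}
Let $v\in H^1(B_1)$ be divergence free in $B_1$. Then
\begin{equation}\label{eq:pressure}
\int_0^{1/8}\Phi_E(\rho)\,\big\|(P_v-\overline{P_v})(\rho\,\cdot)\big\|_{L^\infty(\Sp)}\,d\rho\lesssim N_E .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:sum} it is enough to show, for $r=2^{-k}$ with $k\ge4$, that
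\begin{equation}\label{eq:shell}
\int_r^{2r}\big\|(P_v-\overline{P_v})(\rho\,\cdot)\big\|_{L^\infty(\Sp)}\,d\rho
\lesssim\int_{B_1}\Big(|\nabla v|^2+\frac{|v|^2}{|x|^2}\Big)\mu_2(x/r)\,dx .
\end{equation}
The two sides scale in the same way. So we take $r=1$, and $v$ is now an $H^1$ divergence free field in a ball containing $B_{16}$. Let
\[
S=\{1\le|x|\le2\},\qquad S^*=\{1/4<|x|<8\},
\]
and let $\chi\in C_c^\infty(S^*)$ be radial and equal to $1$ for $1/2\le|x|\le4$.

The flux of $v$ through each sphere centred at the origin vanishes. Hence $v\cdot\nabla\chi$ has zero integral on each of the annuli $1/4<|x|<1/2$ and $4<|x|<8$. On each of them we solve $\nabla\cdot b=v\cdot\nabla\chi$ with $b\in H^1_0$ and $\|b\|_{H^1}\lesssim\|v\|_{L^2(S^*)}$, by Bogovski\u{\i}'s theorem \cite[Section III.3]{Galdi}. The field $z=\chi v-b$ is divergence free in $\RR^3$, vanishes outside $S^*$, equals $v$ for $1/2\le|x|\le4$, and satisfies $\|z\|_{H^1}\lesssim\|v\|_{H^1(S^*)}$.

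We have $-\Delta P_z=\sum_j\nabla z_j\cdot\partial_jz$, and each term is of the form considered in theorem \ref{thm:clms}. The operators $R_iR_j$ map $\mathcal H^1$ into $L^1$, so $\|\nabla^2P_z\|_{L^1}\lesssim\|\nabla z\|_{L^2}^2$. The Calder\'on-Zygmund and Sobolev inequalities give the same bound for $\|P_z\|_{L^3}$ and $\|\nabla P_z\|_{L^{3/2}}$. Now $W^{2,1}(\Sp)\subset L^\infty(\Sp)$, because $|f|\le\int|\partial_1\partial_2f|$ for compactly supported functions in the plane. Therefore
\begin{equation}\label{eq:near}
\int_1^2\|P_z(\rho\,\cdot)\|_{L^\infty(\Sp)}\,d\rho\lesssim\|P_z\|_{W^{2,1}(S^*)}\lesssim\|v\|^2_{H^1(S^*)} .
\end{equation}

Next, let $T$ be a tensor vanishing for $1/2\le|y|\le4$, and let $\pi=\sum R_iR_jT_{ij}$. The kernel of $\nabla R_iR_j$ is $O(|x-y|^{-4})$, so
\begin{equation}\label{eq:far}
\|\pi-\overline\pi\|_{L^\infty(S)}\lesssim\|\nabla\pi\|_{L^\infty(S)}\lesssim\int\frac{|T(y)|}{(1+|y|)^4}\,dy .
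\end{equation}
We apply this to $T=v\otimes v-z\otimes z$, for which $\pi=P_v-P_z$. Since $(1+|y|)^{-4}\le|y|^{-2}\mu_2(y)$, the bounds \eqref{eq:near} and \eqref{eq:far} give \eqref{eq:shell}.
\end{proof}

Away from the endpoint no cancellation is needed.

\begin{proposition}\label{prop:mixed}
Let $1<p,\p<\infty$, $1<s\le\infty$ and
\begin{equation}\label{eq:indices}
\frac2s+\frac3p=1-\alpha,\qquad \Lambda(\alpha,p,\p)=\alpha+\frac2p-\frac2{\p}\ge-1 .
\end{equation}
Then, for $v\in H^1(B_1)$ and $g$ supported in $B_{1/8}$,
\begin{equation}\label{eq:mixed}
\int\Phi_E\,|g|\big(|v|^2+|P_v-\overline{P_v}|\big)\frac{dx}{|x|}
\lesssim\||x|^\alpha g\|_{L^p_{|x|}L^{\p}_\theta}\,A_E^{1/s}N_E^{1/s'} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu=\mu_{2/s'}$ and $r=2^{-k}$, $k\ge4$. We claim that
\begin{multline}\label{eq:mixedshell}
\frac1r\int_{r\le|x|\le2r}|g|\big(|v|^2+|P_v-\overline{P_v}|\big)\,dx
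\lesssim\||x|^\alpha g\|_{L^p_{|x|}L^{\p}_\theta}\\
\times\Big(\int_{B_1}|v|^2\mu(x/r)\,dx\Big)^{1/s}
\Big(\int_{B_1}\Big(|\nabla v|^2+\frac{|v|^2}{|x|^2}\Big)\mu(x/r)\,dx\Big)^{1/s'} .
\end{multline}
Multiplying by $\Phi_E(r)$ and summing in $k$, we then obtain \eqref{eq:mixed} from H\"older's inequality and \eqref{eq:sum}.

The first relation in \eqref{eq:indices} makes \eqref{eq:mixedshell} scale invariant, so we take $r=1$, with $S$ and $\chi$ as above. Put $q=2p'$ and $\q=2\p'$. The exponent in theorem \ref{thm:DL} is $\sigma=\frac1{2p}+\frac1{\p}$, and $\Lambda\ge-1$ is equivalent to $\sigma\le1/s'$. As $\chi v$ is supported in $S^*$, theorems \ref{thm:DL} and \ref{thm:CZ} give
\[
\big\||\chi v|^2+|P_{\chi v}|+|\overline{P_{\chi v}}|\big\|_{L^{p'}_{|x|}L^{\p'}_\theta}
\lesssim\|\chi v\|^2_{L^q_{|x|}L^{\q}_\theta}
\lesssim\|\chi v\|_{L^2}^{2/s}\|\chi v\|_{H^1}^{2/s'} .
\]
The remainder $P_v-P_{\chi v}$ is estimated by \eqref{eq:far} with $T=(1-\chi^2)v\otimes v$, and
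\[
\int\frac{|v|^2}{(1+|y|)^4}\,dy\le\int\frac{|v|^2\mu}{|y|^{2/s'}}\,dy
\le\Big(\int|v|^2\mu\,dy\Big)^{1/s}\Big(\int\frac{|v|^2\mu}{|y|^2}\,dy\Big)^{1/s'} .
\]
H\"older's inequality on $S$ now proves \eqref{eq:mixedshell}.
\end{proof}

\section{A Hardy inequality for almost tangential fields}

The weight $|x|^{-\beta}$ is not superharmonic when $\beta>1$, and $\Delta\Phi_E$ need not even be a measure. So in an energy estimate the viscous flux has to be absorbed directly. This is possible when the radial component is small, because tangent fields on $\Sp$ satisfy a Poincar\'e inequality.

\begin{proposition}\label{prop:hardy}
For every $v\in H^1(B_1)$,
\begin{gather}
2\int_{|x|\in E}\Phi_E\,|v||\partial_\rho v|\,\frac{dx}{|x|}\le D_E+C\sqrt{M_EN_E},\label{eq:visc}\\
N_E\le10D_E+CM_E+C\|v\|^2_{H^1(B_1)} .\label{eq:hardy}
\end{gather}
\end{proposition}

\begin{proof}
By density we may assume that $v$ is smooth. Let $V=v(\rho\,\cdot)$, $V_n=V\cdot\theta$ and $V_\tau=V-V_n\theta$. For a tangent vector $e$ we have $\partial_eV_n=\theta\cdot\partial_eV+V_\tau\cdot e$. We choose $e=V_\tau$ and integrate by parts on $\Sp$, which gives
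\[
\|V_\tau\|_{L^2}^2\le\|V\|_{L^2}\|\nabla_\theta V\|_{L^2}+\|V_n\|_{L^2}\|\operatorname{div}_\theta V_\tau\|_{L^2} .
\]
Adding $\|V_n\|^2_{L^2}$ and using $2ab\le a^2+b^2$ on the first product, we get
\[
\|V\|_{L^2}^2\le\|\nabla_\theta V\|_{L^2}^2+C\|V_n\|_{L^2}\|V\|_{H^1} .
\]
Split $D_E=D^{\rm rad}+D^{\rm tan}$ according to the direction of the derivative. Let $H=N_E-D_E$, and let $H^*$ be the part of this integral coming from $|x|\in E$. We multiply the last inequality by $\Phi_E$ and integrate over $\rho\in E$. By \eqref{eq:polar},
\[
H^*\le D^{\rm tan}+C\sqrt{M_EN_E}.
\]
The left side of \eqref{eq:visc} is at most $H^*+D^{\rm rad}$, so \eqref{eq:visc} follows.

Since $(\rho\Phi_E)'=(1-\beta\mathbf 1_E)\Phi_E$, an integration by parts in $\rho$ gives
\[
H-\beta H^*=\|v\|^2_{L^2(\Sp)}-2\int_{B_1}\Phi_E\,v\cdot\partial_\rho v\,\frac{dx}{|x|}
\le C\|v\|_{H^1(B_1)}^2+\frac H2+2D^{\rm rad}.
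\]
Hence $H\le4H^*+4D^{\rm rad}+C\|v\|^2_{H^1(B_1)}$, and so
\[
N_E\le5D_E+C\sqrt{M_EN_E}+C\|v\|^2_{H^1(B_1)} .
\]
Young's inequality gives \eqref{eq:hardy}.
\end{proof}

\section{Estimates on a single sphere}

In this section all norms are taken on $\Sp$. Besides the embeddings $H^1\subset L^q$, $q<\infty$, we shall use the two dimensional Gagliardo-Nirenberg inequalities
\begin{equation}\label{eq:GN}
\|f\|_{L^2}^2\lesssim\|f\|_{L^1}\|f\|_{H^1},\quad
\|f\|_{L^3}^3\lesssim\|f\|_{L^1}\|f\|^2_{H^1},\quad
\|f\|_{L^4}^2\lesssim\|f\|_{L^2}\|f\|_{H^1}.
\end{equation}
We also need a logarithmic estimate of Brezis-Gallou\"et type.

\begin{lemma}\label{lem:log}
Let $V\in H^1(\Sp;\RR^3)$, $V_n=V\cdot\theta$ and $L\ge2$. Then
\[
\int_{\Sp}|V|^2|V_n|\,d\theta\lesssim\log L\,\|V_n\|_{L^1}\|V\|_{H^1}^2+L^{-1/2}\|V\|_{L^2}^{3/2}\|V\|_{H^1}^{3/2}.
\]
\end{lemma}

\begin{proof}
Write $V=V^\flat+V^\sharp$, where $V^\flat$ is the sum of the spherical harmonic components $V_\ell$ of degree $\ell\le L$. From $\|V_\ell\|_{L^\infty}\lesssim(1+\ell)^{1/2}\|V_\ell\|_{L^2}$ and the Cauchy-Schwarz inequality we get $\|V^\flat\|^2_{L^\infty}\lesssim\log L\,\|V\|^2_{H^1}$. By \eqref{eq:GN},
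\[
\|V^\sharp\|^2_{L^4}\lesssim\|V^\sharp\|_{L^2}\|V\|_{H^1}\lesssim L^{-1/2}\|V\|_{L^2}^{1/2}\|V\|_{H^1}^{3/2}.
\]
The integral is at most $2\|V^\flat\|^2_{L^\infty}\|V_n\|_{L^1}+2\|V^\sharp\|^2_{L^4}\|V\|_{L^2}$.
\end{proof}

\chapter{The local regularity problem}\label{ch:problem}

\section{Suitable weak solutions}

We work in the class of \cite{CKN}, with the integrability of the pressure used in \cite{Lin}.

\begin{definition}
A pair $(u,P)$ is a suitable weak solution in $Q_1$ if:
\begin{enumerate}
\item $u\in L^\infty(-1,0;L^2(B_1))\cap L^2(-1,0;H^1(B_1))$ and $P\in L^{3/2}(Q_1)$;
\item (NS) holds in the sense of distributions;
\item for every nonnegative $\phi\in C_c^\infty((-1,0]\times B_1)$ and almost every $t$,
\begin{multline}\label{eq:LEI}
\int|u(t)|^2\phi(t)+2\int_{-1}^t\!\int|\nabla u|^2\phi\\
\le\int_{-1}^t\!\int|u|^2\partial_t\phi-\nabla|u|^2\cdot\nabla\phi+(|u|^2+2P)\,u\cdot\nabla\phi .
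\end{multline}
\end{enumerate}
The origin is called regular if $u\in L^\infty(Q_r)$ for some $r>0$, and singular otherwise.
\end{definition}

The functions $|u||\nabla u|$, $|u|^3$ and $|P||u|$ are integrable on $Q_1$. So, by mollification, \eqref{eq:LEI} also holds for nonnegative Lipschitz $\phi$ with compact support in $(-1,0]\times B_1$.

Every divergence free datum in $L^2(\RR^3)$ generates a global solution of this kind. A strong solution with finite energy also belongs to the class, up to its first singular time.

From the $\ep$-regularity theory we need only Wolf's criterion, which involves one scale and no pressure. The following form is \cite[Theorem 1.4]{Kwon} with both exponents equal to $3$.

\begin{theorem}[\cite{Wolf,Kwon}]\label{thm:wolf}
There is an absolute $\ep_0>0$ such that, if $(u,P)$ is a suitable weak solution in $Q_1$ and $r^{-2}\iint_{Q_r}|u|^3\le\ep_0$ for one $r\le1$, then $u\in L^\infty(Q_{r/4})$.
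\end{theorem}

By Sobolev's inequality and interpolation, $r^{-2}\iint_{Q_r}|u|^3\lesssim\mathcal E(r)^{3/2}$, where
\[
\mathcal E(r)=\frac1r\esssup_{-r^2<t<0}\int_{B_r}|u|^2\,dx+\frac1r\iint_{Q_r}|\nabla u|^2\,dx\,dt .
\]
Hence there is an absolute $\ep_1>0$ such that
\begin{equation}\label{eq:epsreg}
\mathcal E(r)\le\ep_1\ \text{ for one }r\le1\quad\Longrightarrow\quad\text{the origin is regular.}
\end{equation}

\section{Earlier regularity criteria}

The results in this section are recalled for comparison and are not used in the proofs. In dimension three the weighted criteria can be summarized as follows; we omit their hypotheses on the initial datum.

\begin{theorem}[\cite{Zhou,Luca}]\label{thm:known}
Let $u$ be a suitable Leray solution with $|x|^\alpha u\in L^s(0,T;L^p_{|x|}L^{\p}_\theta)$, where $\frac2s+\frac3p=1-\alpha$ and $p,s<\infty$. Assume either
\begin{enumerate}
\item $\p=p$ and $-1\le\alpha<1$, or
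\item $p\ge2$, $-\frac12\le\alpha<1$ and $\Lambda(\alpha,p,\p)\ge\max(\alpha,0)-\frac12$.
\end{enumerate}
Then the points of $(0,T)\times\{0\}$ are regular.
\end{theorem}

Neustupa \cite{Neu} showed that a condition of Serrin type is needed only outside a space-time paraboloid with vertex at the point. The effect of the angular integrability of the datum on the regular set, left as a conjecture in \cite{Luca}, was treated in \cite{DL2}.

A second group of results concerns one Cartesian component. In \cite{KRZ} a point is shown to be regular if $u_3$ is small in terms of a bound on the whole solution. Chae and Wolf \cite{CW} obtained regularity for $u_3\in L^s_tL^p_x$ with $\frac2s+\frac3p<1$, and Wang, Wu and Zhang \cite{WWZ} reached equality with the Lorentz space $L^{s,1}_t$. These conditions are two-sided and are imposed in a full neighbourhood. We take from \cite{CW} the idea of testing \eqref{eq:LEI} with a weight that depends on one space variable, so that one component carries the flux. Radial weights in \eqref{eq:LEI} go back to \cite{CKN}. For the stationary equation, Liouville theorems in terms of $u_\rho$ are proved in \cite{VH}.

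A third group consists of one-sided criteria. Seregin and \v Sver\'ak \cite{SS} proved that a lower bound on the pressure implies regularity. For axisymmetric solutions, various bounds on the inward velocity towards the axis suffice \cite{Kub,Pan,Zhang}. Those proofs rely on the scalar equations provided by the symmetry. An inflow hypothesis in spherical coordinates appears in \cite{Gru}, where it is used to build barriers for the direction of the vorticity in flows that obey critical bounds.

\chapter{Regularity criteria for the radial velocity}\label{ch:results}

\section{Statement of the results}

We measure a set of radii $G\subset(0,1)$ by its upper logarithmic density
\[
\overline d(G)=\limsup_{r\to0}\frac1{|\log r|}\int_{G\cap(r,1)}\frac{d\rho}{\rho}.
\]
The lower density is defined in the same way with $\liminf$. Our main result is the following.

\begin{theorem}\label{thm:inflow}
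Let $\frac12<\delta\le1$ and $1<\p\le\infty$. There is $\ep=\ep(\delta,\p)>0$ with the following property. Let $(u,P)$ be a suitable weak solution in $Q_1$, and let $G\subset(0,1)$ be measurable with $\overline d(G)\ge\delta$. Assume that for almost every $(t,\rho)\in(-1,0)\times G$ with $\ep|t|\le\rho^2$ at least one of the following holds:
\begin{align}
\rho\,\|(u_\rho)_-(t,\rho\,\cdot)\|_{L^{\p}(\Sp)}&\le\ep,\label{eq:a}\\
\rho\,\|u(t,\rho\,\cdot)\|_{L^{1}(\Sp)}&\le\ep,\label{eq:b}\\
\rho\,\|u_\rho(t,\rho\,\cdot)\|_{L^{1}(\Sp)}&\le\ep\,|\log\rho|^{-1}.\label{eq:c}
\end{align}
Then the origin is regular.
\end{theorem}

\begin{remark}
We point out that:
\begin{enumerate}
\item The choice $G=(0,r)$, $\p=\infty$ in \eqref{eq:a} is the condition $x\cdot u\ge-\ep$ of the Introduction.
\item The constant $\ep$ does not depend on the size of the solution. Conditions \eqref{eq:a} and \eqref{eq:c} give no bound on any norm of $u$, since they are unaffected by adding an arbitrary field $x\times\nabla g$.
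\item The complement of $G$ may contain intervals $(r_k^{1+c},r_k)$ with $r_k\to0$, so that arbitrarily many consecutive dyadic scales are left uncontrolled.
\item Inflow and outflow have the same integral on each sphere. Thus \eqref{eq:c} also covers the opposite one-sided condition $x\cdot u\le\ep\,(8\pi|\log|x||)^{-1}$.
\end{enumerate}
\end{remark}

Taking for $G$ the set of all radii at which the hypothesis holds, we obtain a description of singular points.

\begin{corollary}\label{cor:singular}
Let the origin be singular and let $0<\lambda<\frac12$. There are $\ep=\ep(\lambda)>0$ and a set of radii of lower logarithmic density greater than $\lambda$ with this property. For each $\rho$ in the set, the inequalities
\[
\operatorname*{ess\,inf}_{|x|=\rho}\ x\cdot u(t,x)<-\ep,\qquad
\int_{|x|=\rho}|u_\rho(t,x)|\,dS>\frac{\ep\rho}{|\log\rho|}
\]
both hold for a set of times $t\in(-\rho^2/\ep,0)$ of positive measure.
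\end{corollary}

For the norms of Serrin type we prove:

\begin{theorem}\label{thm:serrin}
Let $1<p,\p,s<\infty$ and
\[
\frac2s+\frac3p=1-\alpha,\qquad\Lambda(\alpha,p,\p)\ge-1 .
\]
Let $(u,P)$ be a suitable weak solution in $Q_1$ and let $G\subset(0,1)$ be measurable with $\overline d(G)\ge\delta>\frac12$. If
\begin{equation}\label{eq:serrin}
\big\|\mathbf 1_G(|x|)\,|x|^\alpha u_\rho\big\|_{L^s(-1,0;L^p_{|x|}L^{\p}_\theta)}<\infty,
\end{equation}
then the origin is regular. The same holds for $s=\infty$ if this norm is smaller than a constant $\ep(\delta,p,\p)>0$.
\end{theorem}

The range of indices contains both cases of theorem \ref{thm:known}, and no initial datum is involved. The equality case $\Lambda=-1$ gives a scale invariant criterion in terms of one entry of $\nabla u$ in spherical coordinates.

\begin{corollary}\label{cor:entry}
Let $(u,P)$ be a suitable weak solution in $Q_1$. If $\partial_\rho u_\rho\in L^s(-1,0;L^p(B_1))$ with $\frac2s+\frac3p=2$ and $\frac32<p<3$, then the origin is regular.
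\end{corollary}

\section{The weighted energy estimate}

For the rest of the chapter $(u,P)$ is a suitable weak solution in $Q_1$ and $\overline d(G)\ge\delta>1/2$. We fix, in terms of $\delta$ only,
\[
\frac1\delta<\beta<2,\qquad\kappa=\frac{2-\beta}{40},\qquad\gamma=\frac{\beta\delta-1}{2}>0 .
\]
Given $0<r_0<r_*\le\sqrt\kappa/8$, we set
\[
E=G\cap(r_0,r_*),\qquad E_t=E\cap(\sqrt{\kappa|t|},\infty),
\]
and we use the weight
\[
w(t,x)=\Phi_{E_t}(|x|)=\Phi_E\big(\max\{|x|,\sqrt{\kappa|t|}\}\big).
\]
We write $A(t),D(t),N(t),M(t)$ for the quantities of Chapter \ref{ch:ineq} associated with the set $E_t$ and the field $v=u(t)$. Finally let
\[
X=\esssup_{-1<t<0}A(t)+\int_{-1}^0N(t)\,dt,
\]
\[
F(t)=\int_{|x|\in E_t}w\,\Big(|u|^2(u_\rho)_-+|P_u-\overline{P_u}|\,|u_\rho|\Big)\frac{dx}{|x|} .
\]
Since $w$ is bounded, $X$ is finite. The letter $K$ denotes constants that may also depend on $(u,P)$. Neither $C$ nor $K$ depends on $r_0$ or $r_*$.

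\begin{proposition}\label{prop:energy}
We have
\begin{equation}\label{eq:energy}
X\le K+C\int_{-1}^0\big(M(t)+F(t)\big)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
The function $\phi=w-1$ is nonnegative and Lipschitz. It vanishes if $|x|\ge1/8$ or $t\le-1/64$, so it is admissible in \eqref{eq:LEI}. By \eqref{eq:Phiprop} and $\beta<2$, almost everywhere
\[
\nabla w=-\beta\,\mathbf 1_{E_t}(|x|)\,\frac{w}{|x|}\,\theta,\qquad 0\le\partial_tw\le\kappa\frac{w}{|x|^2}.
\]
The left side of \eqref{eq:LEI} is at least $A(t)+2\int_{-1}^tD-K$. On the right side, the term with $\partial_t w$ is at most $\kappa\int_{-1}^t N$. By \eqref{eq:visc} the viscous term is at most $\int_{-1}^t(\beta D+C\sqrt{MN})$. For the kinetic term we discard the outflow:
\[
|u|^2u\cdot\nabla w\le\beta\,\mathbf 1_{E_t}(|x|)\,\frac w{|x|}\,|u|^2(u_\rho)_- .
\]

It remains to treat the pressure. The function $h=P-P_u$ belongs to $L^{3/2}(Q_1)$ and is harmonic in $B_1$ for almost every $t$. Since $u_\rho$ has zero mean on spheres, we may replace $P$ by
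\[
(P_u-\overline{P_u})+(h-h(t,0))
\]
in $\int P\,u\cdot\nabla w$. The first summand is accounted for by $F$. On $B_{1/8}$ the second is bounded by $C|x|\|h(t)\|_{L^{3/2}(B_1)}$. As $w\le|x|^{-\beta}$, its contribution is at most
\[
C\|h\|_{L^{3/2}(Q_1)}\|u\|_{L^3(Q_1)}\big\||x|^{-\beta}\big\|_{L^{3/2}(B_1)}\le K .
\]

We have proved that, for almost every $t$,
\[
A(t)+(2-\beta)\int_{-1}^tD\le K+\int_{-1}^t\big(\kappa N+C\sqrt{MN}+CF\big).
\]
By \eqref{eq:hardy}, $(2-\beta)D\ge4\kappa N-CM-C\|u\|^2_{H^1(B_1)}$. Moreover $C\sqrt{MN}\le\kappa N+C'M$. Therefore
\[
A(t)+2\kappa\int_{-1}^tN\le K+C\int_{-1}^t(M+F),
\]
which gives \eqref{eq:energy}.
\end{proof}

The next lemma is the only place where the density of $G$ is used. The weight grows irregularly, so the final scale $r_0$ has to be chosen with care.

\begin{lemma}\label{lem:close}
There is $\eta=\eta(\delta)>0$ with the following property. Suppose that, for some $r_*$ and all $r_0\in(0,r_*)$,
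\begin{equation}\label{eq:close}
\int_{-1}^0(M+F)\,dt\le K+\eta X+\eta\int_{r_0}^{r_*}\Phi_E(\rho)\,d\rho .
\end{equation}
Then the origin is regular.
\end{lemma}

\begin{proof}
Let $\Phi(r)=\exp\big(\beta\int_{G\cap(r,r_*)}d\rho/\rho\big)$. Then $\Phi_E=\Phi$ on $[r_0,r_*]$, and $w=\Phi(r_0)$ on $Q_{r_0}$. If $\eta$ is small, we can insert \eqref{eq:close} in \eqref{eq:energy} and absorb $X$. This gives
\begin{equation}\label{eq:scaled}
r_0\Phi(r_0)\,\mathcal E(r_0)\le X\le K+C\eta\int_{r_0}^{r_*}\Phi(\rho)\,d\rho .
\end{equation}
The continuous function $\Psi(r)=r^{1+\gamma}\Phi(r)$ is unbounded as $r\to0$, because
\[
\limsup_{r\to0}\frac{\log\Psi(r)}{|\log r|}\ge\beta\delta-1-\gamma=\gamma>0 .
\]
So there is a sequence of radii $r_0\to0$ along which $\Psi(r_0)=\max_{[r_0,r_*]}\Psi\to\infty$. Along it $r_0\Phi(r_0)\ge\Psi(r_0)\to\infty$, and
\[
\int_{r_0}^{r_*}\Phi(\rho)\,d\rho\le\Psi(r_0)\int_{r_0}^\infty\frac{d\rho}{\rho^{1+\gamma}}=\frac{r_0\Phi(r_0)}{\gamma}.
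\]
By \eqref{eq:scaled}, $\liminf_{r\to0}\mathcal E(r)\le C\eta/\gamma$. We choose $\eta$ so that this is less than $\ep_1$ and apply \eqref{eq:epsreg}.
\end{proof}

In both theorems the last term of \eqref{eq:close} arises in the same way. A radius $\rho\in E$ belongs to $E_t$ only for $|t|<\rho^2/\kappa$, and then $\Phi_{E_t}(\rho)=\Phi_E(\rho)$. Hence
\begin{equation}\label{eq:time}
\int_{-1}^0\int_{E_t}\Phi_{E_t}(\rho)\,\frac{d\rho}{\rho^2}\,dt\le\frac1\kappa\int_{r_0}^{r_*}\Phi_E(\rho)\,d\rho .
\end{equation}

\section{The one-sided criterion}

\begin{proof}[Proof of theorem \ref{thm:inflow}]
We take $r_*=\sqrt\kappa/8$ and $\ep\le\kappa$. Then the hypothesis applies to almost every $(t,\rho)$ with $\rho\in E_t$. For such a pair let
\[
V=u(t,\rho\,\cdot),\qquad V_n=V\cdot\theta,\qquad a=\rho\|V\|_{L^2(\Sp)},\qquad b=\|V\|_{H^1(\Sp)} .
\]
By incompressibility $\|V_n\|_{L^1}=2\|(V_n)_-\|_{L^1}$. Also $|\log\rho|\ge1$. So each of \eqref{eq:a}, \eqref{eq:b}, \eqref{eq:c} implies
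\begin{equation}\label{eq:flux}
\rho\,\|V_n\|_{L^1(\Sp)}\le C\ep .
\end{equation}
We now verify \eqref{eq:close}.

\subsection*{The pressure}
By \eqref{eq:flux} and theorem \ref{thm:pressure}, the pressure part of $F(t)$ is at most
\[
\int_{E_t}\Phi_{E_t}(\rho)\,\big\|(P_u-\overline{P_u})(t,\rho\,\cdot)\big\|_{L^\infty(\Sp)}\ \rho\|V_n\|_{L^1}\,d\rho\le C\ep N(t).
\]

\subsection*{The kinetic energy}
We claim that
\begin{equation}\label{eq:kinetic}
\rho\int_{\Sp}|V|^2(V_n)_-\,d\theta\le C\ep\,b^2+C\rho^2(ab)^{3/2}.
\end{equation}
Under \eqref{eq:a} this follows from H\"older's inequality and $H^1(\Sp)\subset L^{2\p'}(\Sp)$. Under \eqref{eq:b} it follows from the second inequality in \eqref{eq:GN}. Under \eqref{eq:c} it is lemma \ref{lem:log} with $L=\rho^{-5}$.

We multiply \eqref{eq:kinetic} by $\Phi_{E_t}(\rho)\le\rho^{-2}$ and use \eqref{eq:polar}. The kinetic part of $F(t)$ is then at most
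\[
C\ep N(t)+C\int_0^1(a^6+b^2)\,d\rho .
\]
The last integral carries no weight. By Hardy's inequality $\int_0^1b^2\,d\rho\lesssim\|u(t)\|^2_{H^1(B_1)}$. Moreover $\int_0^1a^2\,d\rho=\|u(t)\|^2_{L^2(B_1)}$, and differentiating $a^2$ in $\rho$ gives
\[
\sup_\rho a^2\lesssim\int_{B_1}\Big(\frac{|u|^2}{|x|}+|u||\nabla u|\Big)dx\lesssim\|u(t)\|_{L^2(B_1)}\|u(t)\|_{H^1(B_1)} .
\]
Thus $\int_0^1a^6\,d\rho\lesssim\|u(t)\|^4_{L^2(B_1)}\|u(t)\|^2_{H^1(B_1)}$, which is integrable in time. Together with the pressure estimate we obtain
\[
\int_{-1}^0F\,dt\le C\ep X+K .
\]

\subsection*{The radial component}
By \eqref{eq:flux} and the first inequality in \eqref{eq:GN},
\[
\|V_n\|^2_{L^2}\le C\ep\rho^{-1}b\le C\ep\,(b^2+\rho^{-2}).
\]
Since $M(t)=\int_{E_t}\Phi_{E_t}\|V_n\|^2_{L^2}\,d\rho$, \eqref{eq:polar} and \eqref{eq:time} give
\[
\int_{-1}^0M\,dt\le C\ep X+C\ep\int_{r_0}^{r_*}\Phi_E\,d\rho .
\]

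The constants $C$ depend only on $\delta$ and $\p$. For $\ep$ small we have \eqref{eq:close}, and lemma \ref{lem:close} applies.
\end{proof}

\section{The criteria of Serrin type}

\begin{proof}[Proof of theorem \ref{thm:serrin}]
Let $\ep\in(0,1)$ be chosen below. If $s<\infty$, dominated convergence gives $r_*\le\sqrt\kappa/8$ such that the norm in \eqref{eq:serrin}, restricted to $|x|<r_*$, is at most $\ep$. If $s=\infty$ this holds by assumption.

We apply proposition \ref{prop:mixed} at each time, with the set $E_t$ and $g=\mathbf 1_{E_t}(|x|)u_\rho$. H\"older's inequality in time yields
\begin{equation}\label{eq:twosided}
\int_{-1}^0\int_{|x|\in E_t}w\,|u_\rho|\big(|u|^2+|P_u-\overline{P_u}|\big)\frac{dx}{|x|}\,dt\le C\ep X .
\end{equation}
In particular $\int F\,dt\le C\ep X$. To estimate $M$ we distinguish whether or not $|x||u_\rho|\le\sqrt\ep$, and find
\[
\frac{u_\rho^2}{|x|^2}\le\frac{\ep}{|x|^4}+\frac1{\sqrt\ep}\,\frac{|u_\rho||u|^2}{|x|}.
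\]
By \eqref{eq:time} and \eqref{eq:twosided},
\[
\int_{-1}^0M\,dt\le C\ep\int_{r_0}^{r_*}\Phi_E\,d\rho+C\sqrt\ep\,X .
\]
The constants do not depend on $r_*$. So \eqref{eq:close} holds if $\ep$ is small in terms of $\delta$ and the exponents, and lemma \ref{lem:close} applies.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:entry}]
Since $p<3$, Hardy's inequality along rays, applied after a radial cutoff, gives
\[
\big\||x|^{-1}u_\rho\big\|_{L^p(B_1)}\lesssim\|\partial_\rho u_\rho\|_{L^p(B_1)}+\|u\|_{L^p(B_1)} .
\]
The last term is in $L^s(-1,0)$ by the energy bounds, because $p<6$ and $\frac2s+\frac3p\ge\frac32$. We apply theorem \ref{thm:serrin} with $G=(0,1)$, $\alpha=-1$ and $\p=p$.
\end{proof}

\chapter*{Outlook and remarks}

These results restrict the shape of a singularity. They do not decide whether one can form. Singularities have recently been constructed in the presence of a smooth force (see \cite{LR} and the references there), while the unforced problem considered here remains open.

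We have not removed the smallness in \eqref{eq:a}. A criterion $x\cdot u\ge-C$ with arbitrary $C$ would exclude all singularities with $|u|\le C/|x|$. This is open even for rotated self-similar solutions \cite{PV}.

We also do not claim that the density $1/2$, the logarithm in \eqref{eq:c} or the bound $\Lambda\ge-1$ are optimal. The density comes from the restriction $\beta<2$, since the weight has to grow faster than $1/r$. In the pressure estimates this restriction is due to the linear part of the pressure generated by the distant fluid. The logarithm comes only from the inflow of kinetic energy. It is natural to ask whether a volume flux of at most $\ep\rho$ through the small spheres already implies regularity.

\end{document}
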